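\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hQ}{\widehat Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newenvironment{pf}{\par\noindent$\Box$\ }{\hfill\rule{.2cm}{.2cm}\par\medskip}
\begin{document}

\begin{center}
{\large\bf Critical disorder for low dimensional stable polymers:\\
When the $L^2$ condition is sharp.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study directed polymers in dimension $d=1,2$ whose jumps are attracted by an $\alpha$-stable law with $\alpha<d$. Comets proved that weak disorder holds under an explicit second moment condition $\beta<\beta_2$, and Junk and Lacoin conjectured that it always extends beyond $\beta_2$. We disprove this conjecture: for natural jump laws with $\alpha$ close to $d$, weak disorder holds if and only if $\beta<\beta_2$. For all $\alpha<d$ we prove an alternative. Either weak disorder extends beyond $\beta_2$, or strong disorder holds at $\beta_2$ and the free energy has critical exponent $\alpha/(d-\alpha)$. The first case occurs for every environment in a range of $\alpha$ which goes past the known threshold $2d/3$.
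\end{abstract}

{\footnotesize{\bf Short Title.} Critical Stable Polymers}

\section{Introduction}

A directed polymer is a random walk on $\Z^d$ reweighted by a random space-time potential. It is in weak disorder when its normalized partition function $W_n$ has a positive limit, and in strong disorder otherwise. The two phases are separated by an inverse temperature $\beta_c$. Comets \cite{Co} considered walks attracted by an $\alpha$-stable law and showed that weak disorder exists even for $d=1,2$, provided that $\alpha<d$. His sufficient condition is $\beta<\beta_2$, where $\beta_2$ is the explicit threshold for $L^2$-boundedness of $W_n$. Wei \cite{Wei} later proved the stable limit theorem in the whole weak disorder phase.

How far is this condition from being necessary? For the simple random walk in dimension $d\ge3$ one has $\beta_c>\beta_2$ \cite{Bi,BS,BT,JL1}, weak disorder holds at $\beta_c$ \cite{JL1,JL3}, and the transition is of infinite order \cite{La2}. For stable walks the relevant parameter is
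$$\gamma=d/\alpha-1 .$$
Junk and Lacoin proved that $\beta_c>\beta_2$ when $\gamma>1/2$ \cite{JL3}, and that $\beta_c=\beta_2$ when $\gamma=0$ \cite{JL2}. In \cite[Section 2.1]{JL3} they conjecture that $\beta_c>\beta_2$ for all $\gamma>0$, and they ask which phase contains $\beta_c$ when $\beta_c=\beta_2>0$.

We show that the conjecture is false. For any environment and for power law jumps with $\alpha<d$ close enough to $d$, {\em the condition of Comets is necessary and sufficient} (Theorem \ref{th:SD}, Corollary \ref{cor:power}). In dimension one we give explicit examples for all $\alpha\in[11/12,1)$. In these models strong disorder holds at the critical point.

We then describe the transition whenever $\alpha<d$ and $\beta_c=\beta_2$, with no further hypothesis (Theorem \ref{th:phase}). At $\beta_c$ the martingale $W_n$ vanishes at least polynomially fast. Above $\beta_c$, the difference between annealed and quenched free energies is determined up to constant factors. In the domain of normal attraction it is of order
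$$(\beta-\beta_c)^{\alpha/(d-\alpha)} .$$

In the other direction, we prove that $\beta_c>\beta_2$ for every environment as soon as $\gamma>1/2-\eps_0$, with a universal $\eps_0>0$ (Theorem \ref{th:WD}). So the supremum of the values of $\gamma$ for which the $L^2$ condition can be sharp is neither $0$ nor $1/2$. It lies in $[1/11,1/2-\eps_0]$, and we do not determine it. For small $\gamma$ the outcome really depends on the environment. In particular, for a single walk with $\gamma=0$, the critical point can belong to either phase (Corollary \ref{cor:both}). This answers the question above.

The mechanism has a physical reading. At $\beta_2$, two replicas of the polymer are on the verge of binding. Three such particles may nevertheless bind. This is the Efimov effect, which was related to the roughening transition in \cite{NN}, and which physicists find to be absent near the critical dimension, also for long range hopping \cite{SFZ}. We prove that three replicas do not bind in our examples, and that this forces strong disorder.

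Section 2 sets up the model, and Section 3 collects known results and tools. Weak disorder is treated in Section 4 and strong disorder in Section 5. The phase diagram and the critical exponent are obtained in Section 6.

\section{Long jump polymers}

\subsection{The model}

$\bullet$ {\it The walk.} Under $P_x$, $(\omega_n)$ is a random walk on $\Z^d$ started at $x$, with jump law $q$ and characteristic function $\varphi$. We write $P=P_0$, and use the same symbol for a measure and its expectation. For two independent copies $X,X'$, put $D=X'-X$ and $\ell_n=\#\{1\le t\le n:D_t=0\}$. Let $\bar q_n$ be the law of $D_n$, and
$$r_n=\bar q_n(0),\qquad R=\sum_{n\ge1}r_n,\qquad \bar r_n=\sum_{k>n}r_k,\qquad \chi_2=1+1/R .$$
We always assume $R<\infty$. Then $P^{\otimes2}(\ell_\infty\ge k)=\chi_2^{-k}$.

Let $\tau\ni0$ be the renewal process with gap law $r_n/R$, let $v_n$ be the probability that $n\in\tau$, and $V(n)=\sum_{0\le k\le n}v_k$. Since $\sum_{k\le n}v_k\bar r_{n-k}/R=1$,
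\begin{equation}\label{V}
V(n)\le R/\bar r_n .
\end{equation}

$\bullet$ {\it The environment.} Under $Q$, the variables $\eta(t,x)$ are i.i.d.\ and non-constant, and $\lambda(\beta)=\ln Q[e^{\beta\eta}]$ is finite for all real $\beta$. We set
$$\xi(t,x)=e^{\beta\eta(t,x)-\lambda(\beta)},\qquad \chi(\beta)=Q[\xi^2]=e^{\lambda(2\beta)-2\lambda(\beta)},$$
and denote by $Q_\beta$ the one-site law tilted by $\xi$.

$\bullet$ {\it The partition function.} For $\beta\ge0$ let $e_n(\omega)=\prod_{t=1}^n\xi(t,\omega_t)$, and
$$W_n=P[e_n],\qquad W_n(x)=P[e_n;\omega_n=x].$$
The polymer measure is $\mu_n=e_nP/W_n$.

\subsection{Stable walks}

Our main assumption is the following.
\begin{itemize}
\item[\bf(A)] $d\in\{1,2\}$, and $(\omega_n-b_n)/a_n$ converges in law to a truly $d$-dimensional $\alpha$-stable law, with $\alpha<d$.
\end{itemize}
We take $b_n\in\Z^d$, and $a_n$ nondecreasing and regularly varying with index $1/\alpha$. The law of $(W_n)$ and the numbers $r_n$ are unchanged if we translate the jumps, or replace $\Z^d$ by the lattice they generate. So under (A) we may and do assume that $q(0)>0$ and that $|\varphi|<1$ on $[-\pi,\pi]^d\setminus\{0\}$. The norm $|\cdot|$ is the sup norm.

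We use these classical facts \cite{AG,BGT,Rv}. The measures $nP(\omega_1/a_n\in\cdot)$ converge, away from $0$, to the L\'evy measure $\Pi$ of the limit, and
\begin{equation}\label{mom}
\sup_nP\big[|(\omega_n-b_n)/a_n|^{\alpha/2}\big]<\infty .
\end{equation}
Let $g$ be the symmetric stable density with Fourier transform $e^{-\Psi}$, where $\Psi(z)=2\int(1-\cos z\cdot x)\Pi(dx)$. It is continuous and positive, and
\begin{equation}\label{llt}
\sup_x|a_n^d\bar q_n(x)-g(x/a_n)|\to0 .
\end{equation}
Hence $\bar r_n\asymp na_n^{-d}$ is regularly varying with index $-\gamma$. If $\gamma<1$, then $V(n)\bar r_n$ has a positive limit \cite[Section 8.6]{BGT}.

Unless stated otherwise, the positive constants $c,C$ depend only on $q$ and on the law of $\eta$.

\section{Free energy, the martingale and its spines}

The martingale $W_n$ has a limit $W_\infty$, which is either a.s.\ positive ({\bf weak disorder}) or a.s.\ zero ({\bf strong disorder}). The free energy $p(\beta)$ is the constant defined by $n^{-1}\ln W_n\to p(\beta)-\lambda(\beta)$, a.s.\ and in $L^1$. There is $\beta_c\in[0,\infty]$ with weak disorder below it and strong disorder above it \cite{Co,CY}.

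Since $Q[W_n^2]=P^{\otimes2}[\chi(\beta)^{\ell_n}]$, the martingale is bounded in $L^2$ if and only if
\begin{equation}\label{L2}
\chi(\beta)<1+1/R .
\end{equation}
Weak disorder then holds; this is \cite[Theorem 4.1]{Co}. If (\ref{L2}) holds for all $\beta$ there is no transition. We therefore assume that $\chi(\beta_2)=\chi_2$ for some finite $\beta_2$, so that (\ref{L2}) reads $\beta<\beta_2$. We quote the following from Junk and Lacoin.
\begin{itemize}
\item[(JL1)] Under (A), if $\gamma>1/2$ then $\beta_c>\beta_2$. If $\beta_2<\beta_c<\infty$, weak disorder holds at $\beta_c$ \cite[Section 2.1]{JL3}.
\item[(JL2)] If $d=1$ and $P(|\omega_1|>u)=u^{-1+o(1)}$, then $\beta_c=\beta_2$ \cite[Corollary 2.22]{JL2}.
\end{itemize}

{\bf One spine.} Under $\hQ=\hQ^\beta$, the path $X$ has law $P$. Given $X$, the $\eta(t,x)$ are independent, with law $Q_\beta$ if $x=X_t$ and their original law otherwise. We write $\hQ_y$ when $X_0=y$. For $F\ge0$ depending on times up to $n$,
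$$\hQ[F(\eta,X)]=Q\big[P[e_n(\omega)F(\eta,\omega)]\big].$$
The variables $\Xi_t=(X_t-X_{t-1},\eta(t,X_t+\cdot))$ are i.i.d.\ under $\hQ$. Set
$$Y_n=W_n(X_n),\qquad S=\sum_{n\ge0}Y_n .$$
The next criterion is a form of Birkner's size-biasing argument \cite{Bi}.

\begin{lemma}\label{lem:spine}
If $S<\infty$ $\hQ$-a.s., then weak disorder holds.
\end{lemma}
\begin{pf}
Splitting paths at their last meeting with $X$ gives $W_n=\sum_{k\le n}Y_kO_{k,n}$. Here $O_{k,n}$ is the weight of the paths from $(k,X_k)$ which avoid $X$ during $(k,n]$. It is independent of $\Xi_1,\dots,\Xi_k$ and has mean at most $1$. Thus
$$\hQ[W_n;S\le u]\le\hQ\Big[\sum_kY_k\one_{Y_0+\dots+Y_k\le u}\Big]\le u .$$
So $Q[W_n;W_n>u^2]=\hQ(W_n>u^2)\le\hQ(S>u)+1/u$, and $(W_n)$ is uniformly integrable.
\end{pf}

{\bf Two spines.} Define a probability $M=M^\beta$ as follows. Sample $\tau$. On each gap of $\tau$, let $X,X'$ move as two independent walks conditioned to meet at the end of the gap. Given the paths, let the $\eta(t,x)$ be independent, with law $Q_{k\beta}$ at a site visited by $k\in\{0,1,2\}$ of them. The law of the paths does not depend on $\beta$.

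Sum over $\tau\cap[1,n]$ and over the next point of $\tau$, using
\begin{equation}\label{expand}
\chi_2^{\ell_n}=\prod_{t=1}^n(1+R^{-1}\one_{D_t=0}).
\end{equation}
This shows that, on events depending on the paths and the environment up to time $n$,
\begin{equation}\label{RN}
\frac{dM}{d(\hQ\otimes P)}=e_n(X')\Big(\frac{\chi_2}{\chi(\beta)}\Big)^{\ell_n}h(D_n),\qquad h(x)=\frac1R\sum_{k\ge1}\bar q_k(x).
\end{equation}
Since $h(0)=1$, the process $(\Xi_t,D_t)$ starts afresh under $M$ at every stopping time at which $D=0$.

{\bf Coarse graining.} We will use twice the fractional moment and change of measure method of \cite{DGLT,GLT,La1}. In the version below, any fixed gain per block is enough. A similar amplification appears in \cite{JL1}.

\begin{lemma}\label{lem:cg}
Given $c,s,C>0$, there are $\theta,\rho,\eps\in(0,1)$ with the following property. Let $(U_y)$ be a countable family of nonnegative random variables, and $w$ a positive probability on the index set. For each $y$ take at most $m$ independent events of probability at most $\eps$, and let $G_y=2^{-k}$, where $k$ is the number of them which occur. If
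$$\sum_yE[G_yU_y]\le Ke^{-cm},\qquad\sum_yw(y)^{-s}E[U_y]\le KC^m,$$
then $E[(\sum_yU_y)^\theta]\le K^\theta\rho^m$.
\end{lemma}
\begin{pf}
Choose $\delta\in(0,s)$ with $\rho_0=e^{-c(1-\delta/s)}C^{\delta/s}<1$. Put $\theta=1/(1+\delta)$ and $u_y=E[G_yU_y]$. By H\"older's inequality,
$$E[U_y^\theta]\le E[G_y^{-1/\delta}]^{1-\theta}u_y^\theta\le(1+\eps2^{1/\delta})^mu_y^\theta ,$$
$$\Big(\sum u_y^\theta\Big)^{1/\theta}\le\sum u_yw(y)^{-\delta}\le\Big(\sum u_y\Big)^{1-\delta/s}\Big(\sum u_yw(y)^{-s}\Big)^{\delta/s}\le K\rho_0^m .$$
Use $(\sum U_y)^\theta\le\sum U_y^\theta$, and take $\eps$ so small that $\rho=(1+\eps2^{1/\delta})\rho_0^\theta<1$.
\end{pf}

\section{Existence of weak disorder beyond the $L^2$ region}

We first show that $\beta_c>\beta_2$ as soon as the second spine can be detected from the first. For $A\in\sigma(\Xi_1,\dots,\Xi_N)$, let $A^t$ be the same event for $\Xi_{t+1},\dots,\Xi_{t+N}$.

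\begin{proposition}\label{prop:crit}
Assume (A) and $\gamma<1$. Suppose there are $b>0$ and, for infinitely many $N$, events $A_N\in\sigma(\Xi_1,\dots,\Xi_N)$ such that, at $\beta=\beta_2$,
$$\hQ(A_N)\to0,\qquad M(A_N^t)\ge b\quad\mbox{for all }N\le t<2N .$$
Then $\beta_c>\beta_2$.
\end{proposition}
\begin{pf}
Call $((i-1)N,iN]$ the $i$-th block. Let $1\le I_1<I_2<\dots$ be the blocks containing a zero of $D$, let $T_j$ be the first zero in block $I_j$, and put $I_0=T_0=0$. If $I_{j+1}-I_j>k\ge2$, then $D$ has no zero in $(T_j+N,T_j+kN]$. By (\ref{V}) and Potter's bounds, the $M$-probability of this, given the past at $T_j$, is at most
$$M(\tau\cap(N,kN]=\emptyset)\le V(N)\bar r_{(k-1)N}/R\le Ck^{-\gamma/2}.$$
For $\mathbf i=(i_1<\dots<i_m)$ let $w(\mathbf i)=\prod_j[k_j(k_j+1)]^{-1}$, where $k_j=i_j-i_{j-1}$ and $i_0=0$. With $\mathbf I=(I_1,\dots,I_m)$ and $s=\gamma/8$ we get
\begin{equation}\label{ent}
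M[w(\mathbf I)^{-s}]\le C_1^m ,
\end{equation}
where $C_1$ depends on neither $N$ nor $\beta$.

Take $\theta,\rho,\eps$ from Lemma \ref{lem:cg} for the constants $b/24$, $s$, $2C_1$. Fix $N$ with $\hQ(A_N)<\eps$ at $\beta_2$. Given the paths, a change of $\beta$ affects the law of at most $2N$ variables in a time window of length $N$, continuously in total variation. So we can fix $\beta>\beta_2$ for which
$$\hQ(A_N)\le\eps,\qquad M(A_N^t)\ge b/2\ \ (N\le t<2N),\qquad(\chi(\beta)/\chi_2)^N\le e^{b/24}.$$
We have $S=1+\sum_{m\ge1}\sum_{\mathbf i}U_{\mathbf i}$, where
$$U_{\mathbf i}=\sum_{n\in\text{block }i_m}P[e_n(X');D_n=0,\ \mathbf I=\mathbf i]$$
and $P$ integrates over $X'$. Build $G_{\mathbf i}$ from the events $A_N^{(i_j+1)N}$, for $j=0,3,6,\dots$ with $j\le m-3$. The event of index $j$ concerns block $i_j+2$, which precedes block $i_{j+3}$. So these events are independent under $\hQ$, and are determined before block $i_m$. In $U_{\mathbf i}$ we have $\ell_n\le mN$. Hence (\ref{RN}) gives
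$$\hQ[GU_{\mathbf i}]\le Ne^{bm/24}M[G;\mathbf I=\mathbf i]\qquad\mbox{for }G=G_{\mathbf i}\mbox{ and for }G=1 .$$
Since $(I_j+1)N-T_j\in[N,2N)$, conditioning at $T_0,T_3,\dots$ yields
$$M[G_{\mathbf I}]\le(1-b/4)^{\lfloor m/3\rfloor}\le2e^{-bm/12}.$$
Together with (\ref{ent}), this verifies the hypotheses of Lemma \ref{lem:cg} with $K=2N$. Summing over $m$ gives $\hQ[S^\theta]<\infty$. By Lemma \ref{lem:spine}, weak disorder holds at $\beta$.
\end{pf}

\begin{theorem}\label{th:WD}{\bf Weak disorder beyond $\beta_2$.}
There is a universal $\eps_0>0$ such that, under (A), $\gamma>1/2-\eps_0$ implies $\beta_c>\beta_2$.
\end{theorem}

The value $1/2$ in (JL1) is the Harris threshold for pinning models; see \cite{DGLT}, and \cite{BL} for pinning on a stable walk. It compares a signal of $N^\gamma$ meetings with a noise of size $N^{1/2}$. We reduce the noise by looking only at times after which $X$ makes unusually few large jumps.

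\begin{pf}
By (JL1) we may assume $\gamma\in[1/3,1/2]$. We work at $\beta_2$.

{\it Step 1.} There are a universal $\nu_0>0$ and a centered ellipsoid $\mathcal E$ such that $\Pi(\mathcal E^c)=\nu_0$ and $g\le g(0)/3$ outside $\mathcal E$.

Indeed $\Psi^{1/\alpha}$ is a norm, since either $d=1$ or $\alpha>1$. By John's theorem, after a linear change of variables, $\|z\|_2^\alpha\le\Psi(z)\le2\|z\|_2^\alpha$. The corresponding functions $e^{-\Psi}$ form a relatively compact subset of $L^1$, so the Riemann--Lebesgue lemma holds uniformly. Thus $g\le g(0)/3$ outside a ball of universal radius. Moreover $\Pi(\|x\|_2>u)=u^{-\alpha}\Pi(\|x\|_2>1)$. The last factor is bounded below universally, because $\Psi\ge1$ on the unit sphere and $\alpha\le3/2$. Enlarging the ball if necessary proves the claim.

{\it Step 2.} Let $\mathcal N_n=\#\{t\le n:X_t-X_{t-1}\notin a_t\mathcal E\}$. Under $P$ this is a sum of independent indicators, with means asymptotic to $\nu_0/t$. Under $M$, let $m$ be the length of the gap of $\tau$ containing the $t$-th step. Then
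$$M(X_t-X_{t-1}=x\mid\tau)=q(x)f_m(x),\qquad f_m(x)=P^{\otimes2}(X'_m-X_{m-1}=x)/r_m .$$
By Fourier inversion, $|r_mf_m(x)-\bar q_m(x)|\le\int_{[-\pi,\pi]^d}|\varphi|^{2m-1}|1-\varphi|=o(r_m)$. So by (\ref{llt}) the functions $f_m$ are uniformly bounded and, as $m\to\infty$, they are at most $1+o(1)$ everywhere and at most $1/3+o(1)$ outside $a_m\mathcal E$.

By the Dynkin--Lamperti theorem \cite[Section 8.6]{BGT}, $m/t$ converges in law, with limiting density $\pi^{-1}\sin(\pi\gamma)\,x^{-1-\gamma}(1-(1-x)_+^\gamma)$ on $(0,\infty)$. The mass of $(0,1)$ is at least $\gamma\sin(\pi\gamma)/(\pi(1-\gamma))>1/8$. Therefore $M[\mathcal N_n]\le\frac{11}{12}\nu_0\ln n$ for large $n$. Let $E_n=\{\mathcal N_n\le\frac{23}{24}\nu_0\ln n\}$. The inequalities of Markov and Chernoff give, for large $n$,
$$M(E_n)\ge1/23,\qquad P(E_n)\le n^{-4\eps_0},$$
with a universal $\eps_0\in(0,1/6)$.

{\it Step 3.} Let $N=2n$, and let $\mathcal T$ be the set of $u\in[1,n]$ for which $E_n^u$ occurs. Define
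$$A_N=\{|\mathcal T|>n^{1-3\eps_0}\}\cup\Big\{\sum_{u\in\mathcal T}\big(\eta(u,X_u)-\lambda'(\beta_2)\big)>n^{1/2-\eps_0}\Big\}.$$
Under $\hQ$ the summands are i.i.d., centered and independent of $X$. So $\hQ(A_N)\le Cn^{-\eps_0}$.

Now fix $t\in[N,2N)$, and let $\mathcal K$ count the $u\in\tau\cap(t,t+n]$ for which $E_n^u$ occurs. Then
$$M[\mathcal K]\ge\frac{V(t+n)-V(t)}{23}\ge cV(n),\qquad M[\mathcal K^2]\le2V(5n)^2 .$$
By the Paley--Zygmund inequality, $\mathcal K\ge cV(n)=n^{\gamma+o(1)}$ with probability bounded below. Condition on such a realization of $\tau$ and of the paths. If the first event in $A_N^t$ fails, the sum in the second has variance at most $Cn^{1-3\eps_0}$, and mean at least $(\lambda'(2\beta_2)-\lambda'(\beta_2))\mathcal K\gg n^{1/2-\eps_0}$. Thus $M(A_N^t)$ is bounded below, and Proposition \ref{prop:crit} applies.
\end{pf}

For smaller $\gamma$, weak disorder still holds at $\beta_2$ if the environment has rare high peaks. The next entropy criterion is in the spirit of \cite{ED,CC}. Its proof uses no fractional moment, so it also covers $\gamma=0$.

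\begin{proposition}\label{prop:sparse}
Consider any walk with $R<\infty$, and let $f(n)$ be the probability that $D$ first returns to $0$ at time $n$. Weak disorder holds at $\beta_2$ if, at $\beta=\beta_2$,
\begin{equation}\label{entropy}
\chi_2^{-1}Q[\xi^2\ln\xi]>\chi_2\sum_nf(n)\ln\frac1{f(n)} .
\end{equation}
\end{proposition}
\begin{pf}
Let $\zeta_t=\xi(t,X_t)$. For $\mathbf t=(0=t_0<\dots<t_k)$ put $u(\mathbf t)=\prod_{j=1}^kf(t_j-t_{j-1})\zeta_{t_j}$. Then $\hQ[S\mid\zeta]=\sum_{\mathbf t}u(\mathbf t)$. Since $\hQ[\zeta_1]\sum f(n)=1$, weighting by $u(\mathbf t)$ defines, for each $k$, a probability on pairs $(\mathbf t,\zeta)$. Under it, the logarithms of the successive partial products form a random walk. Its drift is positive by (\ref{entropy}), so its passage time above any level $\ln K>0$ has finite mean.

Consequently the sum of $u(\mathbf t)$, over those $\mathbf t$ whose partial products all stay at most $K$, has finite expectation. Also, the sum of $u(\mathbf t)$ over those $\mathbf t$ whose partial products first exceed $K$ at the last step has expectation at most $1$. So such a $\mathbf t$ exists with probability at most $1/K$. Letting $K\to\infty$ gives $S<\infty$ a.s., and Lemma \ref{lem:spine} applies.
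\end{pf}

\begin{example}\label{ex:bern}\rm
{\it Sparse Bernoulli environment.} Assume $\sum r_n\ln n<\infty$. Since $f(n)\le r_n$, the right side of (\ref{entropy}) is finite. Let $\eta$ be Bernoulli with parameter $\rho<1/\chi_2$, so that $\beta_2<\infty$. At $\beta_2$ the larger value $\xi_1$ of $\xi$ satisfies $\rho\xi_1^2\ge1/R$. Hence $Q[\xi^2\ln\xi]\ge R^{-1}\ln\xi_1-1\to\infty$ as $\rho\to0$. For small $\rho$, weak disorder holds at $\beta_2$.
\end{example}

\section{Existence of strong disorder at the $L^2$ threshold}

In this section the walk is arbitrary, with $R<\infty$. Interpolate $r_n$ by
$$r(t)=\int_{[-\pi,\pi]^d}|\varphi(z)|^{2t}\frac{dz}{(2\pi)^d},\qquad\mbox{and put}\quad\mathcal R(t)=\int_t^\infty r(u)\,du,\quad J=\int_0^\infty\frac{r(t)}{\sqrt t}\,dt .$$
Let $\kappa=Q[(\xi-1)^3]$, computed at $\beta=\beta_2$.

\begin{theorem}\label{th:SD}{\bf Sharpness of the $L^2$ condition.}
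Assume that
\begin{equation}\label{hyp}
\mathcal R(t)\ge11\,t\,r(t)\quad\mbox{for all }t>0,\qquad\mbox{and}\qquad6J^2\kappa<1 .
\end{equation}
Then strong disorder holds at $\beta_2$. Hence weak disorder holds if and only if (\ref{L2}) holds.
\end{theorem}

The martingale is unbounded in $L^2$ at $\beta_2$. So the theorem follows from the next two lemmas, which concern
$$\Sigma=\sum_{n\ge0}\sum_xQ[W_n(x)^3].$$
The first one reflects a principle of \cite{JL2}: in weak disorder, large values of $W_n$ come from large point-to-point partition functions. We give a direct proof.

\begin{lemma}
If weak disorder holds and $\Sigma<\infty$, then $W^*=\sup_nW_n$ is in $L^2$.
\end{lemma}
\begin{pf}
By the Markov property and Fatou's lemma, $Q[W_\infty\mid\eta(t,\cdot),t\le n]\ge W_nQ[W_\infty]$. So $W_n$ is uniformly integrable. For a probability $\mu$ on $\Z^d$ let $W_n^\mu=\sum_x\mu(x)P_x[e_n]$. Two walks started from $\mu$ meet by time $m$ with probability at most $m\|\mu\|_\infty$. Hence
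$$Q|W_\infty^\mu-1|\le Q|W_\infty-W_m|+(\chi(\beta)^mm\|\mu\|_\infty)^{1/2}.$$
By Doob's inequality there is $\eps>0$ such that $Q(\sup_nW_n^\mu>2)\le1/32$ whenever $\|\mu\|_\infty\le\eps$.

Let $u\ge1$, and let $T$ be the first time at which $W_n>u$. The probability that some $W_n(x)$ exceeds $\eps u$ is at most $\Sigma(\eps u)^{-3}$. Given the past, $W_{n+1}-W_n$ is a sum of independent centered variables, with fourth moment at most
$$C\Big(\sum_xW_n(x)^2\Big)^2\le CW_n\sum_xW_n(x)^3 .$$
Therefore
$$Q(T<\infty,W_T>2u)\le u^{-4}\sum_nQ[(W_{n+1}-W_n)^4;W_n\le u]\le C\Sigma u^{-3}.$$
Outside these two events, $W^*>4u$ requires that $T<\infty$ and that the martingale restarted from $\mu=W_T(\cdot)/W_T$, which has $\|\mu\|_\infty\le\eps$, exceeds $2$. Thus
$$Q(W^*>4u)\le\tfrac1{32}Q(W^*>u)+Cu^{-3}.$$
It follows that $\sum_k16^kQ(W^*>4^k)<\infty$.
\end{pf}

\begin{lemma}
Under (\ref{hyp}), $\Sigma<\infty$ at $\beta=\beta_2$.
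\end{lemma}
\begin{pf}
We expand in runs of pair collisions, as done in \cite{CSZ} for the planar simple random walk. For three paths,
$$Q\Big[\prod_{i=1}^3\xi(t,\omega^i_t)\Big]=1+\frac1R\sum_{i<j}\one_{\omega^i_t=\omega^j_t}+\kappa\one_{\omega^1_t=\omega^2_t=\omega^3_t}.$$
Expanding in the last term gives $\Sigma\le1+Q[\xi^3]\sum_{k\ge0}\kappa_+^k\Gamma^{k+1}$, where
$$\Gamma=\sum_{n\ge1}P^{\otimes3}\Big[\prod_{0<t<n}\Big(1+\frac1R\sum_{i<j}\one_{\omega^i_t=\omega^j_t}\Big);\ \omega^1_n=\omega^2_n=\omega^3_n\Big].$$
It suffices to show that $\Gamma\le6J^2$.

A term in the expansion of $\Gamma$ is a set of times, each labelled by a pair of walks which must meet at that time. Group these times into $m$ maximal runs with the same label. Let the $i$-th run start at $s_i$ and end at $t_i$. Put $t_0=0$, $s_{m+1}=n$, $k_i=s_i-t_{i-1}\ge1$ and $l_i=t_i-s_i\ge0$. For $m\ge1$ there are $3\cdot2^{m-1}$ choices of labels.

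We bound the probability of each constraint given the earlier ones, using
$$\sup_xP^{\otimes2}(X_a-X'_b=x)\le r((a+b)/2).$$
\begin{itemize}
\item The constraint at $s_1$ has probability $r(k_1)$.
\item The later constraints of run $i$, with all the factors $1/R$ of that run, sum to $v_{l_i}/R$.
\item For $1\le i<m$, the constraint at $s_{i+1}$ involves the walk left out of run $i$, which is unconstrained since $t_{i-1}$, and another walk, unconstrained since $t_i$. It costs at most $r((k_i+l_i+2k_{i+1})/2)$.
\item At time $n$, first make the pair of run $m$ meet, then make the third walk join them. This costs at most $r(k_{m+1})\,r((k_m+l_m+k_{m+1})/2)$.
\end{itemize}
With $H(k)=R^{-1}\sum_{l\ge0}v_l\,r((k+l)/2)$, we obtain
\begin{align*}
\Gamma\le{}&\sum_{n\ge1}r(n)r(n/2)\\
&+3\sum_{m\ge1}\sum_{k_1,\dots,k_{m+1}}r(k_1)\Big[\prod_{i=1}^{m-1}2H(k_i+2k_{i+1})\Big]H(k_m+k_{m+1})\,r(k_{m+1}).
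\end{align*}

By (\ref{V}), $V(l)/R\le1/\mathcal R(l+1)$. By (\ref{hyp}), $\mathcal R(2t)\ge2^{-1/11}\mathcal R(t)$. Summing by parts, then integrating by parts, we get for $k\ge1$
$$H(k)\le\int_{k/2}^\infty\frac{-r'(t)}{\mathcal R(2t)}\,dt\le2^{1/11}\Big[\frac{r(k/2)}{\mathcal R(k/2)}+\int_{k/2}^\infty\frac{r(t)^2}{\mathcal R(t)^2}\,dt\Big]\le\frac\vartheta k,$$
where $\vartheta=2^{12/11}\cdot12/121<0.2113$. Consequently
$$\sum_{j\ge1}H(k+j)r(j)\le\frac{\vartheta J}{2\sqrt k},\qquad
\sum_{j\ge1}\frac{2H(k+2j)}{\sqrt j}\le\int_0^\infty\frac{2\vartheta\,dx}{(k+2x)\sqrt x}=\frac{\sqrt2\,\pi\vartheta}{\sqrt k}\le\frac{0.94}{\sqrt k}.$$
Also $J\ge2\sqrt t\,r(t)$, so $r(n/2)\le J/\sqrt{2n}$. Summing over $k_{m+1},k_m,\dots,k_1$ in this order gives
$$\Gamma\le J^2\Big(\frac1{\sqrt2}+\frac{3\vartheta}{2(1-0.94)}\Big)\le6J^2 .$$
\end{pf}

The theorem covers the power law jumps of \cite[Example 2.1]{Co} when $\alpha$ is close to $d$.

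\begin{corollary}\label{cor:power}
Fix $d\in\{1,2\}$, $b\ge1$ and the law of $\eta$. There is $\alpha_0<d$ such that, if $\alpha\in(\alpha_0,d)$ and
\begin{equation}\label{power}
b^{-1}\le|x|^{d+\alpha}q(x)\le b\qquad\mbox{for all }x\ne0,
\end{equation}
then $\beta_2<\infty$, and weak disorder holds if and only if $\beta<\beta_2$.
\end{corollary}
\begin{pf}
Constants here are uniform in $\alpha\in[d-1/2,d)$ and in $q$. We have $\bar q_1(x)\asymp|x|^{-d-\alpha}$ for $x\neq0$. So, on $[-\pi,\pi]^d$,
$$1-|\varphi(z)|^2=\sum_x\bar q_1(x)(1-\cos z\cdot x)\asymp|z|^\alpha\int_{|z|}^\infty\min(1,u^2)u^{-1-\alpha}du .$$
The last integral is bounded below, which gives $J\le C\int_{[-\pi,\pi]^d}|z|^{-\alpha/2}dz\le C$. It increases by at most $\ln(1/s)$ when $z$ is replaced by $sz$, $s<1$. Hence, for small $s$,
$$-\ln|\varphi(sz)|\le-Cs^\alpha\ln(1/s)\ln|\varphi(z)| .$$
For real $k\ge2$ take $s=c(k\ln k)^{-1/\alpha}$. Then $|\varphi(sz)|^k\ge|\varphi(z)|$, so $r(kt)\ge s^dr(t)$. Thus
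$$\inf_{t>0}\frac{\mathcal R(t)}{t\,r(t)}\ge c\int_2^\infty(k\ln k)^{-d/\alpha}dk\longrightarrow\infty\qquad(\alpha\uparrow d).$$
In particular $R\ge\mathcal R(1)\to\infty$, since $r(1)\ge b^{-2}$. So $\beta_2\to0$ and $\kappa\to0$, and (\ref{hyp}) holds for $\alpha$ close to $d$.
\end{pf}

\begin{example}\label{ex:explicit}\rm
{\it Explicit walks in dimension one.} Let $0<\eps\le1/2$ and
$$\varphi(z)=\exp\{-\tfrac\eps2\psi(|z|/\pi)\},\qquad|z|\le\pi,$$
where
$$\mbox{(a)}\quad\psi(u)=u^\alpha,\ \ \tfrac{11}{12}\le\alpha<1,\qquad\mbox{or}\qquad\mbox{(b)}\quad\psi(u)=u\big(1+\tfrac1{36}\ln\tfrac1u\big)^3 .$$
In both cases $\psi$ is concave and increasing on $[0,1]$. P\'olya's criterion, applied to $\varphi-\varphi(\pi)$ extended by zero, shows that $\varphi$ is the characteristic function of a law on $\Z$. Case (a) satisfies (A) with $a_n=n^{1/\alpha}$. Case (b) is attracted by the Cauchy law. Here $r(t)=\int_0^1e^{-\eps t\psi(u)}du$, and in both cases $\sum r_n\ln n<\infty$.

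We have $\psi(su)\le s^{11/12}\psi(u)$ for $s\le1$. So $r(kt)\ge k^{-12/11}r(t)$ for $k\ge1$, which gives the first half of (\ref{hyp}). From $u\le\psi(u)\le u^{11/12}$ we get
$$J^2\le4\pi/\eps,\qquad R\ge12/\eps-1 .$$
For a standard Gaussian environment, $\kappa=R^{-2}(3+1/R)$, so $6J^2\kappa\le1.8\,\eps<1$. {\em Weak disorder then holds if and only if}
$$\beta^2<\ln(1+1/R),\qquad R=\int_0^1\frac{du}{e^{\eps\psi(u)}-1}.$$
For any other environment, $\kappa=O(\beta_2^3)=O(\eps^{3/2})$, so (\ref{hyp}) holds for small $\eps$.
\end{example}

\section{Phase diagram, critical exponent and localization}

Define the correlation length $L(\delta)=\min\{n:\bar r_n\le\delta\}$. Under (A) it is regularly varying at $0$, with index $-1/\gamma=-\alpha/(d-\alpha)$.

\begin{theorem}\label{th:phase}{\bf Phase diagram.}
Under (A), exactly one of the following holds.
\begin{itemize}
\item[\rm(I)] $\beta_c>\beta_2$.
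\item[\rm(II)] $\beta_c=\beta_2$. At $\beta_c$ we have $Q[\sqrt{W_n}]\le Cn^{-c}$, so strong disorder holds. Moreover
\begin{equation}\label{exponent}
\lambda(\beta)-p(\beta)\asymp\frac1{L(\beta-\beta_c)}\qquad\mbox{as }\beta\downarrow\beta_c .
\end{equation}
If $a_n\asymp n^{1/\alpha}$, the right side is of order $(\beta-\beta_c)^{\alpha/(d-\alpha)}$.
\end{itemize}
\end{theorem}

Together with (JL1), this shows that a finite critical point belongs to the weak disorder phase if and only if $\beta_c>\beta_2$. Case (II) holds for the stable walks of Corollary \ref{cor:power} and of Example \ref{ex:explicit}(a).

\begin{pf}
Assume $\beta_c=\beta_2$. By (JL1), $\gamma\le1/2$. Throughout, $N$ is large and $\Lambda=\{x\in\Z^d:|x|\le a_N\}$, so that $N/|\Lambda|\asymp\bar r_N\asymp1/V(N)$. Define, {\em always with the weights $\xi$ of parameter $\beta_2$},
$$B_N=\frac1{|\Lambda|}\sum_{x\in X_0+\Lambda}P_x[e_N(X');\ell_N\ge1,D_N\in\Lambda],\qquad F_N=\frac1{|\Lambda|}\sum_{|x|\le2a_N}P_x[e_N].$$
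The variable $B_N$ is a function of $\Xi_1,\dots,\Xi_N$. The variable $F_N$ depends only on the environment, and $Q[F_N]\le3^d$. For every path $X$, a union bound gives
\begin{equation}\label{hit}
\sum_xP_x(\ell_N\ge1)\le N .
\end{equation}

{\it Step 1: the paths which meet the spine carry a positive weight.} Let $\beta=\beta_2$. By (\ref{llt}), $\bar q_j(\Lambda)\ge c$ for all $j\le N$. Expanding (\ref{expand}) according to the first and last selected times,
$$\hQ[B_N]\ge\frac1{R|\Lambda|}\sum_{1\le j\le k\le N}\bar q_j(\Lambda)\,v_{k-j}\,\bar q_{N-k}(\Lambda)\ge\frac{cNV(N/2)}{|\Lambda|}\ge2c_0$$
for some $c_0>0$. Similarly, for $x\in\Lambda$ and $N\le t<2N$,
$$P^{\otimes2}[\chi_2^{\ell_t};D_t=x]=\sum_{k=0}^tv_k\bar q_{t-k}(x)\ge\frac{cV(N/2)}{|\Lambda|},\qquad h(x)\ge c\bar r_N .$$
Apply (\ref{RN}) at time $t+N$ and split at time $t$. This gives $M(A^t)\ge c\hQ[B_N;A]$ for all $A\in\sigma(\Xi_1,\dots,\Xi_N)$. For $A_N=\{B_N>c_0\}$ we get $M(A_N^t)\ge cc_0$. Since $\beta_c=\beta_2$, Proposition \ref{prop:crit} forces
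\begin{equation}\label{B}
\hQ(B_N>c_0)\ge c_1>0\qquad\mbox{for all large }N .
\end{equation}

{\it Step 2: decay at $\beta_2$.} Let $y\in\Lambda$. Realize $\hQ_y$ by sampling an environment from $Q$, then resampling it along $X$. Let $F^0$ be the value of $F_N$ before resampling, and $F^1$ the part of $F^0$ due to paths which meet $X$. Then $F_N\ge F^0-F^1+B_N$. By (\ref{hit}), $F^1$ has mean at most $N/|\Lambda|\to0$. The event $\{B_N>c_0,\,F^0\le2\cdot3^d/c_1\}$ has probability at least $c_1/2$. So there is $c_2\in(0,1)$ such that, for large $N$,
$$\hQ_y[e^{-F_N}]\le Q[e^{-F_N}]-c_2\qquad(y\in\Lambda).$$
Put $u=c_2/8$ and $G_N=1+u(e^{-F_N}-Q[e^{-F_N}])\in[1/2,3/2]$. Then
$$Q[1/G_N]\le1+2u^2=1+c_2u/4,\qquad\hQ_y[G_N]\le1-c_2u\quad(y\in\Lambda).$$

Take a large integer $K$. Let $N_k=K^k$, $t_k=\sum_{i=1}^kN_i$ and $x_k=\sum_{i=1}^kb_{N_i}$. Let $G^{(k)}$ be $G_{N_k}$ shifted to the space-time point $(t_{k-1},x_{k-1})$, and
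$$\Phi_k=1+(|X_{t_k}-x_k|/a_{N_{k+1}})^{\alpha/2}.$$
Condition on the past at time $t_{k-1}$, under $\hQ$. By (\ref{mom}), the mean of $\Phi_k-1$ is at most $\delta_K\Phi_{k-1}$, where $\delta_K\to0$ as $K\to\infty$. If $\Phi_{k-1}\le2$, the spine starts in the shifted box, and the mean of $G^{(k)}$ is at most $1-c_2u$. Otherwise $G^{(k)}\le\frac34\Phi_{k-1}$. In both cases, for large $K$, the mean of $G^{(k)}\Phi_k$ is at most $(1-c_2u/2)\Phi_{k-1}$. By the Cauchy--Schwarz inequality,
$$Q\big[\sqrt{W_{t_k}}\big]^2\le Q\Big[\prod_{i\le k}1/G^{(i)}\Big]\,\hQ\Big[\prod_{i\le k}G^{(i)}\Big]\le(1-c_2u/4)^k .$$
Since $Q[\sqrt{W_n}]$ is nonincreasing, it is at most $Cn^{-c}$.

{\it Step 3: detecting the spine above $\beta_2$.} Let $\beta=\beta_2+\delta$, with $\delta$ small. Couple $\hQ_y^{\beta_2}$ and $\hQ_y^\beta$ so that they differ only in the values on the spine, and couple these values monotonically and independently. The corresponding weights $e^{\beta_2\eta-\lambda(\beta_2)}$ are i.i.d.\ pairs $\zeta_t\le\zeta'_t$, with $E[\zeta]=\chi_2$.

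Define $B^+$ and $B^-$ like $B_N$, with $\zeta_t$ replaced by $\zeta'_t$ and by $\zeta_t^2/\zeta'_t$ respectively. By the Cauchy--Schwarz inequality, $B^+B^-\ge B_N^2$.

By strict convexity of $\lambda$, the quantity $E[(\zeta')^{-k}]=e^{k\lambda(\beta_2)+\lambda(\beta-k\beta_2)-\lambda(\beta)}$ has a negative derivative in $\beta$, for $k=1,3$. With $\Delta=1/\zeta-1/\zeta'\ge0$, this gives
$$\chi_2-E[\zeta^2/\zeta']=E[\zeta^2\Delta]\ge\frac{E[\Delta]^2}{E[\zeta^{-2}\Delta]}\ge\frac{E[\Delta]^2}{E[\zeta^{-3}-(\zeta')^{-3}]}\ge c\delta .$$
By (\ref{hit}) and the geometric law of $\ell_\infty$,
$$E[B^-]\le\frac{N\chi_2}{|\Lambda|}P^{\otimes2}[(\chi_2-c\delta)^{\ell_\infty}]\le C\bar r_N/\delta .$$
For $y\in\Lambda$, in the environment of law $\hQ_y^\beta$, we have $F_N\ge B^+$. Given $\eps>0$, let $A=\{F_N>3^d/\eps\}$. By (\ref{B}) and Markov's inequality for $B^-$, there is $\eps'>0$, independent of $\delta$, such that for $N=L(\eps'\delta)$
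\begin{equation}\label{A}
Q(A)\le\eps,\qquad\hQ_y^\beta(A)\ge c_1/2\quad(y\in\Lambda).
\end{equation}

{\it Step 4: lower bound in (\ref{exponent}).} Put $a=\lfloor a_N\rfloor$, and split $\Z^d$ into the cells $ay+[0,a)^d$. For $\mathbf y=(y_1,\dots,y_m)$ and $y_0=0$, let $U_{\mathbf y}$ be the contribution to $W_{mN}$, at parameter $\beta$, of the paths which lie in cell $y_j$ at time $jN$ for all $j$. Build $G_{\mathbf y}$ from the shifts of $A$ to $(jN,ay_j)$, $0\le j<m$. They are independent under $Q$. By (\ref{A}) and the Markov property of the spine,
$$\sum_{\mathbf y}Q[G_{\mathbf y}U_{\mathbf y}]\le(1-c_1/4)^m .$$
Let $z_N$ be a lattice point nearest to $b_N/a$, and let $w(\mathbf y)$ be proportional to $\prod_j(1+|y_j-y_{j-1}-z_N|)^{-d-1}$. With $s=\alpha/(2d+2)$, (\ref{mom}) gives $\sum w(\mathbf y)^{-s}Q[U_{\mathbf y}]\le C^m$.

None of these constants depends on $N$ or $\eps$. So we may take $\eps$ from Lemma \ref{lem:cg}, and obtain $Q[W_{mN}^\theta]\le\rho^m$. By Jensen's inequality and regular variation,
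$$\lambda(\beta)-p(\beta)\ge\frac{\ln(1/\rho)}{\theta N}\ge\frac c{L(\delta)} .$$

{\it Step 5: upper bound in (\ref{exponent}).} We restore the $L^2$ condition by doubling the rate of large jumps. Let $\eps_N=q(\Lambda^c)\asymp1/N$ and $q'=q(1+\one_{\Lambda^c})/(1+\eps_N)$. Primes now refer to the walk with jump law $q'$. Set
$$f_0(z)=1-|\varphi(z)|^2,\qquad f_1(z)=q(0)\sum_{x\notin\Lambda}q(x)(1-\cos z\cdot x).$$
Comparing the jump laws of the two difference walks gives $(1+\eps_N)^2(1-|\varphi'|^2)\ge f_0+f_1$. On the cube $|z|\le1/a_N$ we have $f_0+f_1\le C/N$, and the average of $f_1$ is at least $q(0)(1-\sin1)\eps_N$. Hence
$$\int_{[-\pi,\pi]^d}\Big(\frac1{f_0}-\frac1{f_0+f_1}\Big)dz\ge cNa_N^{-d}.$$
Since $1+R=(2\pi)^{-d}\int dz/f_0$ and $\bar r_N\gg1/N$, we find $R'\le R-c\bar r_N$. Take $N=L(K\delta)-1$, with $K$ a large constant. Then $q'$ satisfies (\ref{L2}) at $\beta=\beta_2+\delta$, so $W'_\infty>0$.

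Let $\mathcal N_n$ be the number of jumps outside $\Lambda$ up to time $n$. Then $dP/dP'\ge2^{-\mathcal N_n}$ up to time $n$, and so
$$W_n\ge2^{-3\eps_Nn}\big(W'_n-P'[e_n;\mathcal N_n>3\eps_Nn]\big).$$
The subtracted term has $Q$-mean $P'(\mathcal N_n>3\eps_Nn)$, which tends to $0$ because $q'(\Lambda^c)\le2\eps_N$. Thus $\lambda(\beta)-p(\beta)\le3\eps_N\ln2\le C/L(\delta)$.
\end{pf}

For small $\gamma$, no criterion involving only the walk can decide between the two cases. Indeed, Examples \ref{ex:bern} and \ref{ex:explicit}, Theorem \ref{th:phase} and (JL2) give the following.

\begin{corollary}\label{cor:both}
(a) For each walk of Example \ref{ex:explicit}(a), the Gaussian environment is in case (II), and a sufficiently sparse Bernoulli environment is in case (I).

(b) For each walk of Example \ref{ex:explicit}(b), both environments have $0<\beta_c=\beta_2<\infty$. At $\beta_c$, the Gaussian one is in strong disorder and the Bernoulli one is in weak disorder.
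\end{corollary}

\begin{remark}\rm
In case (II), for jumps satisfying (\ref{power}), we have at $\beta_c$
$$-\ln W_n\asymp\ln n\qquad Q\mbox{-a.s.}$$
The lower bound follows from the theorem, the maximal inequality for $\sqrt{W_n}$ and the Borel--Cantelli lemma along dyadic times. For the upper bound, condition the first jump to exceed $n^4$, which has probability at least $cn^{-4\alpha}$. The conditioned jump law has atoms at most $Cn^{-4}$. So the conditioned partition function has mean $1$ and variance at most $Cn^{-3}Q[W_n^2]=Cn^{-3}V(n)\le Cn^{-2}$, and it eventually exceeds $1/2$.

By \cite[Theorem 6.2]{Co}, the cumulated overlap $\sum_{k\le n}\mu_{k-1}^{\otimes2}(\omega_k=\tilde\omega_k)$ is then also of order $\ln n$. It diverges, but its Ces\`aro mean vanishes. The critical polymer is therefore in strong disorder without being localized in the sense of \cite{Co}.
\end{remark}

\end{document}
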